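# Discrete Time Crystals of Bosons on a Ring That Survive Kicks and Arbitrary Weak Driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attractive bosons in a rotating lattice on a ring form a discrete time crystal, because a change of frame removes the drive. We prove that the crystal does not depend on this exact mapping. We work at fixed mean-field coupling and integer driving frequency. Under a nonresonance condition, the crystal survives every sufficiently weak periodic change of the external potential and of the interaction, kicks included. Its lifetime is at least of order $N^r$, where $N$ is the particle number and $r$ can be prescribed. The same holds for the kicked Lieb-Liniger model at high frequency and any lattice depth, whose stability was an open question. We verify the nonresonance condition for all but countably many couplings on the bright-soliton branch. The proof treats the contact interaction and all modes of the gas exactly.

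---

A discrete time crystal responds to a drive of period $T$ with a longer period $sT$, and keeps doing so forever in the thermodynamic limit [1]. Since energy is not conserved, the main difficulty is to exclude heating. A second difficulty is robustness. Absolute stability, in the sense of von Keyserlingk, Khemani and Sondhi [2], requires the response to survive all weak perturbations of period $T$.

Prethermalization theorems give robust crystals in lattice systems, with a guaranteed lifetime set by the frequency and not by the system size [3]. Collective models with a few modes have stable subharmonic orbits [4], but no high-energy modes to absorb energy. For bouncing atoms, the evidence beyond a few modes is numerical [5]. Giergiel, Wang, Dalton, Hannaford and Sacha [6] excluded heating for bosons in a rotating lattice by mapping them exactly to a static problem. A generic perturbation, however weak, destroys this mapping. They also studied a kicked gas, where the mapping is approximate, and left its stability open.

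Rigorous mean-field theory has not filled this gap. The mean-field limit of the Lieb-Liniger model is known at fixed time [7]. Expansions to all orders in $N^{-1/2}$ for regular interactions have errors that grow exponentially in time [8]. Longer times have been reached without driving, using dispersion [9] or a stationary condensate [10].

Here we prove stability for an open set of drives around both models of Ref. [6], in the same thermodynamic limit. Consider $N$ bosons on a ring of length $2\pi$, with

$$
H(t)=\sum_i\Big[\frac{p_i^2}{2}+W_0(x_i,t)+W(x_i,t)\Big]+\frac1N\sum_{i<j}\Big\{[G_1(x_i,t)-G]\,\delta(x_i-x_j)+Y(x_i,x_j,t)\Big\}. \tag{1}
$$

The coupling $G=-g_0N>0$ is fixed. Let $s\ge2$ be an integer, $\lambda>0$ and $T=2\pi/\omega$. As in Ref. [6], $\nu=\omega/s$ is a positive integer. The main drive is either rotating or kicked:

$$
W_0=\lambda\cos(sx-\omega t)\qquad\text{or}\qquad W_0=\lambda T\cos(sx)\sum_{m}\delta(t-mT). \tag{2}
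$$

The perturbations $W$, $G_1$ and $Y$ are real and $T$-periodic, and $Y$ is symmetric in its positions. The potential $W$ consists of a function $W_c$ and finitely many kicks $W_j(x)\delta(t-t_j)$ per period. All these functions need only be bounded and measurable. The size of the perturbation is

$$
\eta=\|W_c\|_\infty+T^{-1}\sum_j\|W_j\|_\infty+\|G_1\|_\infty+\|Y\|_\infty .
$$

Put $h_0=p^2/2$, $V=\lambda\cos sx$ and $h=h_0+V$. Let $\phi_0>0$ be a normalized solution of $(h-G\phi_0^2)\phi_0=\mu\phi_0$, and set

$$
L_-=h-\mu-G\phi_0^2,\qquad L_+=h-\mu-3G\phi_0^2,\qquad m_0=\int e^{ix}\phi_0^2\,dx .
$$

We call $\phi_0$ *self-trapped* if $m_0\neq0$ and $L_+$ is positive definite on $\phi_0^\perp$. The second condition says that $\phi_0$ is a nondegenerate local minimum of the mean-field energy.

Let $\Omega_j>0$ be the Bogoliubov frequencies of $\phi_0$, let $E_j$ be the eigenvalues of $h$, and define

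$$
c=-\mu-G/\pi,\qquad \Sigma=\{\Omega_j\}\cup\{c+E_j\}\cup\{c\}.
$$

The state is *nonresonant to order $n_0$* if no sum of between $1$ and $n_0$ elements of $\Sigma$, with repetitions allowed, lies in $\frac12\mathbb Z$. We write $\gamma_N(t)$ for the one-body density matrix of trace one, and $U(t)$ for the propagator of (1).

**Theorem 1.** *Let $r\ge1$ be an integer, and let $\phi_0$ be self-trapped and nonresonant to order $6r+12$. Fix $0<\delta<|m_0|\sin(\pi/s)$. There are $\eta_0>0$ and $\omega_0$ such that the following holds whenever $\eta\le\eta_0$, for the rotating drive at every $\omega\in s\mathbb N$, and for the kicked drive at every such $\omega\ge\omega_0$.*

*(a) The Gross-Pitaevskii equation of (1) has a solution $\psi(t)$ whose projector $\varrho(t)$ has period $sT$. At all times, $\varrho(t)$ is within $\delta$, in trace norm, of the projector on $e^{i\nu x}\phi_0(x-\nu t)$.*

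*(b) There are initial states $\Psi_N$ for which*

$$
\|\gamma_N(t)-\varrho(t)\|_1\le C\big(N^{-1/2}+t\,N^{-r}\big)\qquad\text{for all }t\ge0. \tag{3}
$$

*(c) For some real $\mathcal E_N$, each of the $s$ numbers $e^{-iT(\mathcal E_N+l\omega/s)}$, $0\le l<s$, lies within $CN^{-r}$ of the spectrum of $U(T)$.*

*(d) For each $m\ge1$ and large $N$, all states in an infinite-dimensional subspace, describing at most $m$ quasiparticles, obey $\|\gamma_N(t)-\varrho(t)\|_1\le C_m(1+t)N^{-1/2}$. For the product state $\psi(0)^{\otimes N}$, this distance tends to zero uniformly on any interval $0\le t\le t_N=o(\sqrt N)$.*

*The constants may depend on the drive, but not on $N$ or $t$.*

By (a), the order parameter $\operatorname{tr}e^{ix}\varrho(jT)$ is within $\delta$ of $m_0e^{2\pi ij/s}$. It therefore takes $s$ distinct values, and time translation symmetry is broken. By (3), the response is exactly $sT$-periodic for all time once $N\to\infty$. For $s=2$, statement (c) is the $\pi$ pairing of quasienergies.

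**Theorem 2.** *For every $s\ge2$ and $\lambda>0$, there is an analytic branch of nondegenerate local minima $\phi_0$ which becomes a bright soliton in one well as $G\to\infty$. Let $(G_*,\infty)$ be the largest interval on which it continues with these properties. For all but countably many $G>G_*$, the state $\phi_0$ is self-trapped and nonresonant to every order.*

For these couplings, Theorem 1 thus holds for every $r$, with no unverified hypothesis.

The mechanism is the revival of free motion on a ring: $e^{-i\tau h_0}=1$ at $\tau=4\pi$. At integer $\nu$, this time is a multiple of $sT$. Over it, the phases of the high-energy Bogoliubov modes accumulate at a single point instead of filling the unit circle. Multiphoton resonances of a given order are then avoided by a finite margin, which a weak perturbation cannot close. The source of this structure is the quantum resonance of the kicked rotor [11].

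The gap lets us continue the condensate orbit and its Bogoliubov vacuum by the implicit function theorem. We then correct the many-body state order by order until it reproduces itself after time $sT$, up to a phase and an error $N^{-r}$. Unitarity prevents this error from growing faster than linearly. The construction is an infinite-dimensional version of quasimodes along stable closed orbits [12].

The kicked model needs a further argument. However large $\omega$ is, the kicks resonate at every momentum near a multiple of $\nu$, so they are never a small perturbation of the rotating lattice. We show that all these resonances are Galilean copies of one another and contribute only the frequencies $c+E_j$.

The result has limits. The period is held at a commensurate value, and the allowed $\eta_0$ depends on $r$. We do not compute $G_*$, $\eta_0$ or $\omega_0$, so the particular numerical parameters of Ref. [6] are not certified. The protected states are dressed by the drive and do not fill an extensive energy window. For the exactly rotating drive, the exponentially small splitting reported in Ref. [6] is stronger than (c).

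In summary, the time crystal of ring bosons persists without a static description. It survives all weak periodic perturbations of the form (1), and it exists in the kicked Lieb-Liniger model. Incommensurate periods remain open.

---

# Supplemental Material

Section I treats the stationary condensate and proves Theorem 2. Section II gives the estimates for the driven system. Sections III and IV construct the periodic orbit and the many-body states, which proves Theorem 1. Throughout, $\tau=4\pi=2\nu\cdot sT$ and $q_0=1-|\phi_0\rangle\langle\phi_0|$. Two-particle vectors are identified with Hilbert-Schmidt (HS) kernels.

## I. Stationary condensate in the moving frame

### A. Change of frame

As in Ref. [6], substitute $\psi_{\rm lab}(x,t)=e^{i\nu x-i\nu^2t/2}\psi(x-\nu t,t)$ for each particle. This is unitary because $\nu$ is an integer, and it is $sT$-periodic up to a phase. The rotating potential becomes $V$. The kicked potential is unchanged, since $s\nu T=2\pi$. The perturbations become $sT$-periodic and keep their size. We use this frame unless stated otherwise.

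### B. Bogoliubov vacuum

On $\phi_0^\perp$ put $d=q_0(h-\mu-2G\phi_0^2)q_0$ and $k=-Gq_0\phi_0^2q_0$, so that $d\pm k=q_0L_\pm q_0$. Both operators are positive definite; for $L_-$ this holds because $\phi_0$ is its ground state. As $k$ is bounded, $d^{-1/2}kd^{-1/2}$ has norm less than one. It is HS because the eigenvalues of $d$ grow quadratically.

By Theorem 1 of Ref. [13], these two properties imply that $\begin{pmatrix}d&k\\k&d\end{pmatrix}$ is diagonalized by a bounded Bogoliubov transformation whose off-diagonal block is HS. Hence there are modes

$$
d\alpha_j+k\beta_j=\Omega_j\alpha_j,\qquad k\alpha_j+d\beta_j=-\Omega_j\beta_j ,
$$

where the $\alpha_j$ form a Riesz basis and $\beta_j=K_0\alpha_j$, with $K_0$ a symmetric HS kernel and $\|K_0\|<1$. Eliminating $\Omega_j$ gives

$$
dK_0+K_0d+k+K_0kK_0=0 \tag{S1}
$$

on the span of the $\alpha_j$, which is a core for $d$. The operator $d+K_0k$ is the transpose of $d+kK_0$. It therefore has eigenvalues $\Omega_j$ and a Riesz basis of eigenvectors. Finally, the kernel of $k$ lies in $H^{-3/4}(\mathbb T^2)$, so (S1) and elliptic regularity give $K_0\in H^{5/4}(\mathbb T^2)$.

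### C. Soliton branch and proof of Theorem 2

Let $x_0=\pi/s$ and $\Omega^2=V''(x_0)=\lambda s^2$. In this subsection $a>0$ denotes constants independent of $G$.

*Construction.* Write $\phi_0(x)=\sqrt G\,Q_G(G(x-x_0))$. On a ring of length $2\pi G$, the equation becomes

$$
-\tfrac12Q_G''+G^{-2}VQ_G-Q_G^3=G^{-2}\mu\,Q_G .
$$

The function $Q(y)=\frac12\operatorname{sech}(y/2)$, with $G^{-2}\mu=-1/8$, solves it up to $O(G^{-2})$ in $H^{-1}$. On the line, $-\frac12\partial^2+\frac18-Q^2$ is $H^1$-coercive on $Q^\perp$, and $-\frac12\partial^2+\frac18-3Q^2$ is $H^1$-coercive on $\{Q,Q'\}^\perp$ [14].

These bounds hold uniformly on long rings and for profiles $H^1$-close to $Q$. Otherwise there would be $H^1$-normalized functions, satisfying the constraints, on which the form is at most $o(1)$. Their weak local limit vanishes by coercivity on the line. The potential term then tends to zero while the other terms stay bounded below, a contradiction.

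Even functions are orthogonal to $Q'$. So the equation together with the normalization has a uniformly invertible derivative in the even class. For large $G$, the contraction principle gives a unique even solution near $Q$. It is analytic in $G$, with $Q_G\to Q$ in $H^1$ and $\mu/G^2\to-1/8$. In the original variables,

$$
L_-\ge aG^2\ \text{ on }\phi_0^\perp,\qquad L_+\ge aG^2\ \text{ on }\{\phi_0,\phi_0'\}^\perp . \tag{S2}
$$

The first bound makes $\phi_0$ the ground state of $L_-$, so $\phi_0>0$. For $|x-x_0|\ge C/G$ we have $V-\mu-G\phi_0^2\ge G^2/16$. The maximum principle then gives exponential decay on the scale $1/G$, whence $\int\phi_0^{-2}\ge e^{aG}$.

*Frequencies.* Differentiating the equation gives $L_+\phi_0'=-V'\phi_0$. Therefore

$$
\langle\phi_0',L_+\phi_0'\rangle=\tfrac12\int V''\phi_0^2=\tfrac12(\Omega^2-\Delta_G),\qquad aG^{-2}\le\Delta_G\to0,
$$

because $V''=\Omega^2\cos s(x-x_0)$ and the soliton has width of order $1/G$. Using $\langle f\phi_0,L_-f\phi_0\rangle=\frac12\int\phi_0^2f'^2$ for periodic $f$, we also find

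$$
\langle\phi_0',L_-^{-1}\phi_0'\rangle=\sup_f\int\phi_0^2\big(-f'-\tfrac12f'^2\big)=\frac12\Big(1-\frac{4\pi^2}{\int\phi_0^{-2}}\Big).
$$

For $\xi=z\phi_0'+\xi_\perp$ with $\xi_\perp\perp\phi_0,\phi_0'$, the bounds (S2) give

$$
\langle\xi,L_+\xi\rangle\ge\big(\tfrac12\Omega^2-o(1)\big)|z|^2+\tfrac12aG^2\|\xi_\perp\|^2,\qquad
\langle\xi,L_-^{-1}\xi\rangle^{1/2}\le\frac{|z|}{\sqrt2}+\frac CG\|\xi_\perp\| .
$$

In particular, $\phi_0$ is a nondegenerate local minimum.

The $\Omega_j^2$ are the min-max values of $\langle\xi,L_+\xi\rangle/\langle\xi,L_-^{-1}\xi\rangle$ on $\phi_0^\perp$. The trial vector $\phi_0'$ gives $\Omega_1<\Omega$ for large $G$, and the last display gives $\Omega_1\to\Omega$. Thus $\Omega_1$ is not constant. By (S2), all other frequencies are at least $aG^2$. Also $c\to\infty$.

*Continuation.* The numbers $\pm\Omega_j$ are the nonzero eigenvalues of $\begin{pmatrix}d&k\\-k&-d\end{pmatrix}$, extended by zero on $\phi_0$. This is a bounded analytic perturbation of $\operatorname{diag}(h_0,-h_0)$. Its eigenvalues are locally Puiseux series in $G$ [15]. Being real for all real $G$, they are power series.

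They stay within a locally bounded distance of the numbers $\pm l^2/2$, $l\in\mathbb Z$, whose gaps grow. So no branch escapes to infinity at finite $G$, and nondegeneracy keeps the branches away from zero. Hence $\Sigma$ consists of countably many analytic functions on $(G_*,\infty)$.

Every nonempty finite sum of these functions either diverges as $G\to\infty$ or is a multiple of $\Omega_1$. It is therefore nonconstant, and it lies in $\frac12\mathbb Z$ for only countably many $G$. The analytic function $m_0$ tends to $e^{ix_0}$, so its zeros are countable too. ∎

## II. Estimates for the driven system

It suffices to prove Theorem 1 for all large $n$ along an arbitrary sequence of drives with $\eta_n\to0$, and with $\omega_n\to\infty$ in the kicked case. The index $\infty$ refers to the unperturbed rotating model. We often omit $n$.

### A. One-body propagator and resonances of the kicks

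Let $u_n(t)$ be the propagator of the one-body terms, $v_n(t)=e^{ih_0t}u_n(t)$, and $u_\infty(t)=e^{-iht}$. On $I=[0,\tau]$, the total variation of $v_n$ is at most $\tau(\lambda+\eta_n)$.

**Lemma 1.** *We have $u_n(t)\to u_\infty(t)$ strongly, uniformly on $I$. Every neighborhood of the spectrum of $u_\infty(\tau)$ contains the spectrum of $u_n(\tau)$ for large $n$.*

*Proof.* The perturbation changes $u_n$ by at most $\tau\eta_n$ in norm. So only the unperturbed kicked drive needs proof.

Put $V^I(t)=e^{ih_0t}Ve^{-ih_0t}$. Its matrix elements for momenta $l\to l\pm s$ oscillate at frequency $f=\pm sl+s^2/2$. For $|l|\le7\nu/8$ and large $\omega$, we have $|fT|\le1.8\pi$. The function $(e^{iy}-1)^{-1}-(iy)^{-1}$ is bounded for $|y|\le1.8\pi$. Summing a geometric series shows that

$$
D(t)=T\sum_{0\le mT<t}V^I(mT)-\int_0^tV^I
$$

is $O(T)$ on these momenta.

Replace each kick in $v_n$ by $1-iTV^I(mT)$, at a total cost $O(T)$. Expand $v_n$ and $v_\infty$ in powers of $V$. Both series converge uniformly in $\omega$. Let $\Pi$ project on $|l|\le3\nu/4$. At any fixed order, all intermediate momenta starting from the range of $\Pi$ satisfy $|l|\le7\nu/8$. Induction on the order, with an integration by parts against $D$, shows that corresponding terms differ by $O(T)$. Hence

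$$
\sup_{t\in I}\|(u_n(t)-u_\infty(t))\Pi\|\to0. \tag{S3}
$$

This proves the first claim.

Next, $e^{-i\nu x}u_n(T)e^{i\nu x}=e^{-iT\nu^2/2}e^{-2\pi ip/s}u_n(T)$, and $e^{-2\pi ip/s}$ commutes with $u_n(T)$. Taking the power $\tau/T=2s\nu$ shows that $u_n(\tau)$ commutes with $e^{i\nu x}$.

Choose a smooth real $\chi$ supported in $[-3/4,3/4]$ with $\sum_j\chi(y-j)^2=1$. The isometry $X\xi=(\chi(p/\nu-j)\xi)_j$ intertwines free evolution exactly, and each kick up to $O(T/\nu)$. So it intertwines $u_n(\tau)$ up to $O(1/\nu)$. Boost the $j$th component by $-j\nu$ and apply (S3). For every $z$, this gives

$$
\|(u_n(\tau)-z)\xi\|\ge\big[\operatorname{dist}(z,\operatorname{spec}u_\infty(\tau))-o(1)\big]\|\xi\| ,
$$

uniformly in $z$. Since $u_n(\tau)$ is unitary, the second claim follows. ∎

### B. Contact interaction

We pass to the interaction picture of $u(t)^{\otimes N}$. There the Schrödinger equation is

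$$
i\dot\Psi=H_N\Psi,\qquad H_N=N^{-1}\sum_{i<j}w_{ij}(t),\qquad w=(v\otimes v)^*\,\tilde w\,(v\otimes v),
$$

where $\tilde w$ is the pair interaction in the picture of $h_0$. Following Bourgain [16], we measure regularity in time only. For Hilbert-space-valued functions on $I$, set

$$
\mathcal X=H^{3/8},\qquad\mathcal X'=H^{-3/8},\qquad\mathcal Y=H^{9/16}.
$$

The space $\mathcal Y$ consists of continuous functions and is closed under tensor products and contractions. We use three facts about multiplication by operator functions on $H^\sigma$, $|\sigma|<1/2$.

1. Indicator functions of intervals are uniformly bounded multipliers. Writing $v_n$ as an integral of steps shows that the $v_n$ and $v_n^*$ are too.

2. Suppose $B(t)$ is bounded and its increment $\Delta_yB=B(\cdot+y)-B$ obeys $\|\Delta_yB\|_{L^2}\le C|y|^{9/16}$. Then $B$ is a multiplier, with norm controlled linearly by these two bounds. Indeed, for $\sigma>0$ we have $\|\Delta_yB\|_{L^{1/\sigma}}\le C'|y|^{9\sigma/8}$. Now use $H^\sigma\subset L^{2/(1-2\sigma)}$ in the difference-quotient norm. Negative $\sigma$ follows by duality. This covers Lipschitz functions of paths in $\mathcal Y$.

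3. Multipliers that are bounded on $H^{\pm2/5}$ and tend to zero in supremum norm tend to zero on $\mathcal X$ and $\mathcal X'$, by interpolation.

**Lemma 2.** *The maps $w_n:\mathcal X\to\mathcal X'$ are uniformly bounded and converge strongly to $w_\infty$. This remains true with any number of spectator particles.*

*Proof.* Let $\mathcal Df(t,x)=[(e^{-ih_0t})^{\otimes2}f(t)](x,x)$. At total momentum $P$ and time frequency $\zeta$, its Fourier transform is a constant times

$$
\sum_l\hat f\big(\zeta+P^2/4+(l-P/2)^2;\ l,P-l\big).
$$

For $a>0$ we have $|y^2-a|\ge(|y|-\sqrt a)^2$, and for $a\le0$ we have $|y^2-a|\ge y^2$. Hence

$$
\sup_{a\in\mathbb R}\ \sum_{y\in\mathbb Z/2}(1+|y^2-a|)^{-3/4}<\infty .
$$

Cauchy-Schwarz gives $\|\mathcal Df\|_{L^2_{t,x}}\le C\|f\|_{\mathcal X}$, also for vector-valued $f$.

The contact part of $\tilde w$ is $\mathcal D^*(G_1-G)\mathcal D$, and the remaining part is bounded on $L^2$. So $\tilde w_n\to\tilde w_\infty$ in norm. The multipliers $v_n$ and $v_n^*$ converge strongly on $\mathcal X$ and $\mathcal X'$, by Lemma 1, interpolation on smooth functions, and density. ∎

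**Lemma 3.** *Let $B:\mathcal Y\to\mathcal X'$ be bounded and real-linear, and let it commute with multiplication by smooth real functions of $t$. For $f\in\mathcal X'$, the equation $i\dot\xi=B\xi+f$ has a unique solution in $\mathcal Y$ with given $\xi(0)$. It obeys $\|\xi\|_{H^{5/8}}\le C(\|\xi(0)\|+\|f\|_{\mathcal X'})$, where $C$ depends only on $\|B\|$.*

*Proof.* Put $\xi=\xi(0)+e^{\Lambda t}y$. Extend sources by zero and take Fourier transforms. The retarded inverse of $\partial_t+\Lambda$ then maps $\mathcal X'$ to $\mathcal Y$ with norm $O(\Lambda^{-1/16})$. For large $\Lambda$, the equation for $y$ is a contraction. Finally, $\dot\xi\in\mathcal X'$ gives $\xi\in H^{5/8}$. ∎

Applied to differences, Lemma 3 gives continuous dependence on $B$ and uniqueness for polynomial equations. By contraction, it also solves such equations near any approximate solution with small residual. The solution depends smoothly on the initial value in a ball of fixed radius, with uniform bounds.

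In particular, Lemma 3 defines the $N$-body evolution, which is unitary because $w$ is symmetric. It agrees with the usual form-sum dynamics, whose finite-energy solutions have square-integrable traces on $x_i=x_j$.

### C. Linearized evolution over one revival

For a normalized path $\phi\in\mathcal Y$, put $q=1-|\phi\rangle\langle\phi|$ and

$$
h_\phi\xi=\langle\phi|_1w(\phi\otimes\xi),\qquad k_1\xi=\langle\phi|_1w(\xi\otimes\phi),\qquad k_2=(q\otimes q)\,w(\phi\otimes\phi),\qquad d_\phi=h_\phi+qk_1q .
$$

We will solve the Gross-Pitaevskii and Riccati equations

$$
i\dot\phi=h_\phi\phi,\qquad i\dot K=d_\phi K+Kd_\phi^{\mathsf T}+k_2+K\bar k_2K. \tag{S4}
$$

Each term consists of one factor $w$ together with tensor products and contractions of paths in $\mathcal Y$. So the right sides are bounded polynomials with values in $\mathcal X'$.

Put $A=d_\phi+K\bar k_2$. The first equation conserves $\|\phi\|$. The second preserves $K\perp\phi$ in each variable, since $\langle\phi|_1K$ obeys a homogeneous linear equation. When $K\perp\phi$, the flow of $A$ preserves orthogonality to $\phi$.

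By Sec. I B, for $n=\infty$ the system (S4) has the solution

$$
\phi_\infty=e^{-i\mu t}u_\infty^*\phi_0,\qquad K_\infty=e^{-2i\mu t}(u_\infty^*)^{\otimes2}K_0 ,
$$

and both paths lie in $H^{5/8}$.

Suppose that $\phi_n\to\phi_\infty$ and $K_n\to K_\infty$ in $\mathcal Y$, and that $e^{i\theta_n}\to e^{i\mu\tau}$. Let $B_n$ be either $A$ or the real-linear derivative of $\phi\mapsto h_\phi\phi$, evaluated on these paths. Let $\mathcal U_n$ be its propagator, and define

$$
M_n=q(0)\,e^{i\theta_n}u_n(\tau)\,\mathcal U_n(\tau)\,q(0).
$$

**Lemma 4.** *Assume nonresonance to order $n_0$. For large $n$, $(1-M_n)^{-1}$ exists and is uniformly bounded. When $B_n=A$, the same holds for $(1-M_n^{\otimes j})^{-1}$, $1\le j\le n_0$.*

*Proof. Step 1: the generators converge in norm.* Write $B_n=v_n^*\tilde B_nv_n$. The complex-linear terms of $\tilde B_n$ consist of $\tilde w_n$ between multipliers built from $v_n\phi_n$ and $v_n^{\otimes2}K_n$. These vectors converge uniformly in $t$, so fact 3 gives norm convergence of these terms.

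The antilinear term contracts $v_n\xi$ with $\tilde w_n(v_n\phi_n)^{\otimes2}$. The latter converges in $\mathcal X'$, and contraction with $v_n\xi$ is a multiplier of norm at most $C\|\xi\|_{\mathcal Y}$. Altogether, $B_n-v_n^*\tilde B_\infty v_n\to0$ in norm from $\mathcal Y$ to $\mathcal X'$.

Up to conjugation by free evolution, $\tilde B_\infty+G/\pi$ is a sum of terms of three kinds:

- a compact operator;
- multiplication by the function $-2G(\phi_0^2-1/2\pi)$, which has mean zero;
- the map $\xi\mapsto-Ge^{-2i\mu t}\phi_0^2\,\bar\xi$.

Each is a norm limit, from $\mathcal X$ to $\mathcal X'$, of its compressions to finitely many momenta. For the compact term this is clear. For the others, approximate the coefficient uniformly by trigonometric polynomials. On momentum $l$, a harmonic $e^{ijx}$ with $j\ne0$ oscillates at frequency $jl+j^2/2$. An antilinear harmonic oscillates at frequency $[l^2+(j-l)^2]/2-2\mu$. Both frequencies diverge with $|l|$. Multiplication by $e^{ift}$ has norm $O(|f|^{-3/8})$ from $\mathcal X$ to $\mathcal X'$, which proves the assertion.

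On the compressions, strong convergence of $v_n^*$ becomes norm convergence. Thus $B_n\to B_\infty$ in norm, and $\mathcal U_n(\tau)\to\mathcal U_\infty(\tau)$ in norm. The same approximation shows that $\mathcal U_\infty(\tau)-e^{i\tau G/\pi}$ is compact. Applied to $V$, together with $e^{-i\tau h_0}=1$, it shows that $u_\infty(\tau)-1$ is compact. Consequently,

$$
M_n=e^{-i\tau c}u_n(\tau)+C_n,\qquad C_n\to C_\infty\ \text{in norm},\qquad C_\infty\ \text{compact}. \tag{S5}
$$

*Step 2: the inverses are bounded.* For $B_\infty=A$, the eigenvalues of $M_\infty$ are $e^{-i\tau\Omega_j}$ and $0$. By compactness, the numbers $e^{-i\tau\Omega_j}$ and $e^{-i\tau(c+E_j)}$ accumulate only at $e^{-i\tau c}$. So $\mathcal Z=e^{-i\tau\Sigma}\cup\{0\}$ is compact. By nonresonance, products of between $1$ and $n_0$ of its points stay a positive distance from $1$.

For $z\notin\mathcal Z$, Lemma 1 shows that $R_n=(z-e^{-i\tau c}u_n(\tau))^{-1}$ is uniformly bounded and converges strongly. By (S5), $R_nC_n\to R_\infty C_\infty$ in norm. Since

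$$
z-M_n=R_n^{-1}(1-R_nC_n)
$$

and $z-M_\infty$ is invertible, $(z-M_n)^{-1}$ is uniformly bounded, locally uniformly in $z$.

In the real-linear case the same argument applies at $z=1$. There $M_\infty$ on $\phi_0^\perp$ is the Bogoliubov flow, which multiplies the normal-mode amplitudes by $e^{-i\tau\Omega_j}$.

Finally, take contours enclosing a sufficiently small neighborhood of $\mathcal Z$. Then

$$
(1-M_n^{\otimes j})^{-1}=\frac1{(2\pi i)^j}\oint\!\cdots\!\oint\frac{(z_1-M_n)^{-1}\otimes\cdots\otimes(z_j-M_n)^{-1}}{1-z_1\cdots z_j}\,dz_1\cdots dz_j ,
$$

which is uniformly bounded. ∎

## III. Subharmonic orbit and its Bogoliubov vacuum

### A. Condensate

By Lemma 2, $\phi_\infty$ solves the first equation of (S4) up to $o(1)$ in $\mathcal X'$. Lemma 3 therefore defines the map $\phi(0)\mapsto u_n(\tau)\phi(\tau)$ on a fixed neighborhood of $\phi_0$, with uniformly bounded second derivative. It preserves norms and commutes with phases. So it induces a map $F_n$ on rays, which we parametrize by $\phi_0+z$ with $z\perp\phi_0$.

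We have $F_n(0)\to0$ and $DF_n(0)=M_n+o(1)$, where $M_n$ is the real-linear operator of Lemma 4. The contraction

$$
z\mapsto z+(1-DF_n(0))^{-1}(F_n(z)-z)
$$

gives a fixed point $z_n\to0$, unique in a ball of fixed radius. The resulting paths satisfy

$$
\phi_n\to\phi_\infty\ \text{in }\mathcal Y,\qquad u_n(\tau)\phi_n(\tau)=e^{-i\theta_n}\phi_n(0),\qquad e^{i\theta_n}\to e^{i\mu\tau}.
$$

Extend $u_n(t)\phi_n(t)$ to all times by this relation. Its shift by $sT$ is another solution whose ray has period $\tau$. By Lemma 1, the shifted solution starts within $o(1)$ of the ray of $\phi_0$. Uniqueness of the fixed point gives

$$
u(sT)\phi(sT)=e^{-i\vartheta}\phi(0) \tag{S6}
$$

for some real $\vartheta$. Returning to the laboratory frame proves Theorem 1(a).

### B. Pair correlations

Fix this $\phi_n$. On symmetric HS kernels orthogonal to $\phi_n(0)$, consider the map $K(0)\mapsto(e^{i\theta_n}u_n(\tau))^{\otimes2}K(\tau)$ defined by (S4). By Lemmas 2 and 3, it is uniformly smooth near $q(0)^{\otimes2}K_0$ and moves this point by $o(1)$. Its derivative there is $M_n\otimes M_n$, with $B_n=A$.

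Lemma 4 and the same contraction give a locally unique fixed point, with $K_n\to K_\infty$ in $\mathcal Y$. In particular, $\sup_t\|K_n(t)\|<1$. Shift the solution by $sT$ and multiply it by $e^{2i\vartheta}$. This gives another fixed point within $o(1)$ of $K_0$, so

$$
(e^{i\vartheta}u(sT))^{\otimes2}K(sT)=K(0). \tag{S7}
$$

From now on, fix one large $n$. On $\phi(0)^\perp$, let $\hat M=e^{i\vartheta}u(sT)\,\mathcal U(sT)$, where $\mathcal U$ is generated by $A$. Then $\hat M^{2\nu}=M_n$ there. Since $1-\hat M^{\otimes j}$ is a commuting factor of $1-M_n^{\otimes j}$,

$$
1-\hat M^{\otimes j}\ \text{ is invertible for }1\le j\le6r+12. \tag{S8}
$$

## IV. Many-body states

### A. Exact equation for the excitations

We remove the condensate as in Ref. [17], but with a nonunitary normalization in the spirit of Dyson [18]. This makes the generator a polynomial in $\varepsilon=N^{-1/2}$.

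Let $\mathcal F_\perp(t)$ be the Fock space over $\phi(t)^\perp$, with vacuum $|0\rangle$ and number operator $\mathcal N$. Let $1_N$ project on $N$ particles, and define

$$
J_t\chi=\sqrt{N!}\,N^{-N/2}\,1_N\,e^{\sqrt N a^\dagger(\phi(t))}\chi .
$$

Then $J_t|0\rangle=\phi(t)^{\otimes N}$. For $\chi\in\mathcal F_\perp$ with $j$-particle components $\chi_j$,

$$
\|J_t\chi\|^2=\sum_{j\le N}\|\chi_j\|^2\prod_{i<j}(1-i/N)\le\|\chi\|^2 . \tag{S9}
$$

The state $J_t\chi_j$ has exactly $j$ particles outside $\phi(t)$. With $Z=1-\varepsilon^2\mathcal N$, counting powers in the exponential gives

$$
Ja^\dagger(\phi)=\varepsilon^{-1}JZ,\qquad Ja^\dagger(\phi)^2=\varepsilon^{-2}JZ(Z-\varepsilon^2). \tag{S10}
$$

Put $g=h_\phi\phi$ and $e=\langle\phi,g\rangle$, which is real. Differentiating $a(\phi)\chi=0$ shows that $D\chi=i\dot\chi-a^\dagger(\phi)a(g)\chi$ lies in $\mathcal F_\perp$.

Commuting $H_N$ through the exponential replaces $a$ by $a+\sqrt N\phi$. Let $F=w[(\phi+\varepsilon a)\otimes(\phi+\varepsilon a)\chi]$, a Fock vector with two extra one-particle slots. We write $a^\dagger[\cdot]$ and $a^\dagger a^\dagger[\cdot]$ for creation of the particles in such slots. Split each slot into its components along and orthogonal to $\phi$. Using (S10) and $i\dot\phi=g$, we obtain

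$$
\begin{aligned}
(i\partial_t-H_N)J\chi=J\Big\{&D\chi+\varepsilon^{-1}[Za(g)+a^\dagger(qg)]\chi+\varepsilon^{-2}eZ\chi\\
&-\tfrac12\varepsilon^{-2}Z(Z-\varepsilon^2)\langle\phi\otimes\phi|F-\varepsilon^{-1}Z\,a^\dagger[q\langle\phi|_1F]-\tfrac12a^\dagger a^\dagger[(q\otimes q)F]\Big\}.
\end{aligned}
$$

Only finitely many sectors contribute. The Leibniz rule used here extends from smooth paths by the product bounds of Sec. II B.

The terms of order $\varepsilon^{-1}$ cancel. The braces reduce to

$$
\Big[i\partial_t+\tfrac12(N+1)e-\mathbb H_0-\sum_{l=1}^4\varepsilon^l\,\mathbb H_l\Big]\chi,\qquad
\mathbb H_0=d\Gamma(d_\phi)+\tfrac12\big(a^\dagger a^\dagger[k_2]+aa[\bar k_2]\big).
$$

For $l\geq1$, the operator $\mathbb H_l$ is independent of $N$ and preserves $\mathcal F_\perp$. Each of its terms contains exactly one factor $w$ and at most $l+2$ creation and annihilation operators.

Now set $\chi=e^{\mathcal K}P$ with $\mathcal K=\frac12a^\dagger a^\dagger[K]$. Conjugation by $e^{\mathcal K}$ sends $a$ to $a+Ka^\dagger$. The Riccati equation cancels the pair-creation term of order one. Define $S$ by $S(0)=0$ and $\dot S=\frac12(N+1)e-\frac12\langle k_2,K\rangle$. Then

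$$
(i\partial_t-H_N)\,e^{iS}Je^{\mathcal K}P=e^{iS}Je^{\mathcal K}\Big[i\partial_t-\mathcal L-\sum_{l=1}^4\varepsilon^l\mathcal G_l\Big]P,\qquad
\mathcal L=d\Gamma(A)+\tfrac12aa[\bar k_2]. \tag{S11}
$$

The imaginary part of $S$ is bounded independently of $N$. The operator $\mathcal G_l=e^{-\mathcal K}\mathbb H_le^{\mathcal K}$ raises the particle number by at most $l+2\le3l$. On any fixed number of sectors it maps $\mathcal Y$ boundedly to $\mathcal X'$, by Lemma 2 and fact 2.

### B. Periodic solution to all required orders

Let $R=2r+4$, and let $\mathcal T$ be the second quantization of $e^{i\vartheta}u(sT)$. We seek $P=\sum_{j=0}^R\varepsilon^jP_j$, with $P_0=|0\rangle$, and numbers $\Lambda_j$, with $\Lambda_0=1$, such that

$$
i\dot P_j=\mathcal LP_j+\sum_{l=1}^{\min(4,j)}\mathcal G_lP_{j-l},\qquad
\mathcal TP_j(sT)=\sum_{l=0}^j\Lambda_lP_{j-l}(0). \tag{S12}
$$

We require $P_j\in\mathcal F_\perp$ to have at most $3j$ particles, and $\langle0|P_j(0)\rangle=0$ for $j\ge1$.

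Suppose the lower orders are known. Since $\mathcal L$ never raises the particle number, we can solve for the sectors of $P_j$ in decreasing order $i=3j,\dots,1$. In sector $i$, Lemma 3 reduces the boundary condition to

$$
(1-\hat M^{\otimes i})\,P_j^{(i)}(0)=\text{a known vector}.
$$

This is solvable by (S8), since $3R=6r+12$. The vacuum component then determines $\Lambda_j$. All $P_j$ and $\Lambda_j$ are independent of $N$.

### C. Error over one period

Put $\Phi(t)=e^{iS}J_te^{\mathcal K}P(t)$. By (S11) and (S12), the residual $(i\partial_t-H_N)\Phi$ is $e^{iS}Je^{\mathcal K}$ applied to a vector of $\mathcal F_\perp$. That vector has a bounded number of particles and $\mathcal X'$ norm $O(\varepsilon^{R+1})$. We estimate the three prefactors.

- We have $\|e^{\mathcal K}|0\rangle\|^2=\det(1-K^*K)^{-1/2}$. Replacing $K$ by a slightly larger multiple shows exponential decay in the particle number. On finitely many sectors, $(1+\mathcal N)e^{\mathcal K}$ is therefore locally bounded and holomorphic in the HS kernel $K$, for $\|K\|<1$. Hence it is locally Lipschitz.
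- Extend $J$ by zero off $\mathcal F_\perp$. It is then a contraction, and is Lipschitz in $\phi$ with constant $2N$. Indeed, unit vectors $\phi,\phi'$ are related by a unitary at distance $\|\phi-\phi'\|$ from the identity, and $J$ is covariant under unitaries.
- The factor $e^{iS}$ is bounded, and $\|S\|_{\mathcal Y}\le CN$.

By fact 2, the residual has $\mathcal X'$ norm at most $CN\varepsilon^{R+1}$.

Let $\Xi$ be any normalized exact solution. Lemma 2 gives $\|H_N\|_{\mathcal X\to\mathcal X'}\le CN$, so $\|\Xi\|_{H^{5/8}}\le CN\|\Xi\|_{\mathcal X}$. By interpolation,

$$
\|\Xi\|_{\mathcal X}\le C\|\Xi\|_{L^2}^{2/5}\|\Xi\|_{H^{5/8}}^{3/5},\qquad\text{hence}\qquad\|\Xi\|_{\mathcal X}\le CN^{3/2}.
$$

The change in $\langle\Xi,\Phi\rangle$ over $[0,t]$ is the pairing of $1_{[0,t]}\Xi$ with the residual. Taking the supremum over $\Xi$ yields

$$
\sup_{0\le t\le sT}\big\|U(t)\Phi(0)-u(t)^{\otimes N}\Phi(t)\big\|\le CN^{5/2}\varepsilon^{R+1}=CN^{-r}, \tag{S13}
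$$

where $U$ is taken in the moving frame.

### D. Lifetime, quasienergies and other initial states

**Proof of (b).** Equations (S6), (S7) and (S12) give $u(sT)^{\otimes N}\Phi(sT)=\Lambda\Phi(0)+O(\varepsilon^{R+1})$ for a scalar $\Lambda$. The vacuum component gives $\|\Phi(0)\|\ge1$. Let $\Psi_N=\Phi(0)/\|\Phi(0)\|$. By (S13) and unitarity, $|\Lambda|=1+O(N^{-r})$. In either frame, for a suitable real $\mathcal E_N$, we thus have

$$
\|U(sT)\Psi_N-e^{-isT\mathcal E_N}\Psi_N\|\le CN^{-r}. \tag{S14}
$$

After $j$ periods $sT$, the error is at most $CjN^{-r}$.

By (S9), the expected number of particles outside the condensate in $\Phi(t)$ is bounded independently of $N$. A depleted fraction $f$ puts the one-body density matrix within $2\sqrt f$ of the condensate projector in trace norm. Together with (S13) and (S14), this proves (3).

**Proof of (c).** Work in the laboratory frame. Put $\Psi^{(j)}=U(T)^j\Psi_N$ and $m^{(j)}=\operatorname{tr}e^{ix}\varrho(jT)$ for $0\le j<s$, and let $O=N^{-1}\sum_ie^{ix_i}$.

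Split $e^{ix}-m^{(j)}$ into blocks along and orthogonal to the condensate. Its condensate block vanishes, and the expected number of excitations is bounded. Hence $\|(O-m^{(j)})\Psi^{(j)}\|\le CN^{-1/2}$. The operator $O$ is normal and the $m^{(j)}$ are distinct, so the $\Psi^{(j)}$ have mutual overlaps $O(N^{-1/2})$.

The vectors

$$
\sum_{j=0}^{s-1}e^{ijT(\mathcal E_N+l\omega/s)}\,\Psi^{(j)},\qquad 0\le l<s,
$$

therefore have squared norm $s+o(1)$. By (S14), they are eigenvectors of $U(T)$ up to $O(N^{-r})$, with the stated eigenvalues. The spectral theorem gives (c).

**Proof of (d).** Let $\mathcal V_m$ consist of the vectors $J_0e^{\mathcal K(0)}P$, where $P\in\mathcal F_\perp(0)$ has at most $m$ particles. The compression of $e^{\mathcal K(0)}$ to these sectors is triangular with bounded inverse. By (S9), the norm of such a vector is therefore comparable to $\|P\|$, uniformly for large $N$. So $\mathcal V_m$ is closed and infinite-dimensional.

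Solve the differential equations in (S12) up to order $R=5$, now with initial values $P_0(0)=P$ and $P_j(0)=0$ for $j\ge1$. The leading term keeps at most $m$ particles. The estimate in (S13) gives

$$
U(t)J_0e^{\mathcal K(0)}P=u(t)^{\otimes N}e^{iS}J_te^{\mathcal K(t)}P_0(t)+O(N^{-1/2})\|P\|,\qquad0\le t\le sT.
$$

At $t=sT$, the leading term lies in $\mathcal V_m$ by (S6) and (S7). If $\Pi_m$ projects on $\mathcal V_m$, then $\|(1-\Pi_m)U(sT)\Pi_m\|\le C_mN^{-1/2}$. Telescoping gives

$$
\|U(sT)^j\Pi_m-(\Pi_mU(sT)\Pi_m)^j\|\le C_mjN^{-1/2}.
$$

Unit vectors of $\mathcal V_m$ have depleted fraction $O(1/N)$, and so does the leading term at intermediate times. This proves the first statement of (d).

The vectors $e^{\mathcal K(0)}P$ with finitely many particles in $P$ are the finite-quasiparticle states over the Bogoliubov vacuum, so they are dense in $\mathcal F_\perp(0)$. Approximate $|0\rangle$ by one of them within any $\delta'>0$. By (S9), the product state is then within $\delta'$ of some $\mathcal V_m$, with $m$ independent of $N$. Letting $N\to\infty$ and then $\delta'\to0$ proves the second statement. ∎
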